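\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newcommand{\KF}{\mbox{$K_{2,3}$-free}}
\newcommand{\mcg}{matching covered graph}
\newcommand{\G}{\Gamma}

\title{$K_{2,3}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em \KF} if it contains no bisubdivision of $K_{2,3}$, that is, if no two vertices are joined by three internally disjoint paths of even length. This property is necessary for a planar \mcg\ to be cycle-extendable. It is also necessary for any graph to have an orientation in which every even cycle is oddly oriented.

Zhang and Li, 2012, characterized the bipartite \KF\ graphs. Dalwadi, Pause, Diwan and Kothari, 2025, characterized the planar cycle-extendable graphs, and raised the problem of characterizing the larger class of \KF\ \mcg s.

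In this paper, we characterize all \KF\ graphs, with no hypothesis on planarity or on perfect matchings. Their $3$-connected pieces belong to three infinite families or have at most eight vertices, and we determine all of them. We then show that the irreducible \KF\ \mcg s are $K_2$, three infinite families and one graph of order twelve. It follows that a \mcg\ is \KF\ if and only if it has an orientation in which every even cycle is oddly oriented.
\end{abstract}

\section{$K_{2,3}$-freeness}

Our graphs are finite and have no loops. They may have parallel edges unless they are said to be simple. Terms that we do not define may be found in~\cite{BM} and~\cite{LM}.

A {\em theta} is the union of three internally disjoint paths with the same two ends. It is {\em even} if all three paths have even length. The even thetas are precisely the bisubdivisions of $K_{2,3}$. As in~\cite{DPDK}, a graph is {\em \KF} if none of its subgraphs is an even theta.

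Even thetas arise in two places in matching theory. A nontrivial connected graph is {\em matching covered} if each edge is in a perfect matching. Such a graph $G$ is {\em cycle-extendable} if $G-V(C)$ has a perfect matching for each even cycle $C$. Every planar cycle-extendable graph is \KF\ \cite{ZL,DPDK}.

Secondly, an even cycle of an oriented graph is {\em oddly oriented} if an odd number of its edges point in each direction around it. We call an orientation {\em odd} if every even cycle is oddly oriented; such an orientation is a Pfaffian orientation of every subgraph. Fischer and Little~\cite{FL} proved that a graph has no odd orientation if and only if some subgraph becomes an even theta after the contraction of at most one odd cycle.

The following problem was raised by Dalwadi, Pause, Diwan and Kothari~\cite{DPDK}.

\begin{prb}\label{prb}
Characterize the \KF\ \mcg s.
\end{prb}

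The bipartite case is due to Zhang and Li~\cite{ZL}. The planar \KF\ bricks and the planar cycle-extendable graphs are determined in~\cite{DPDK}. That paper also announces a solution of Problem~\ref{prb} for $3$-connected graphs, without stating it. Gorsky and Kuske~\cite{GK} characterized the bipartite cycle-extendable graphs that are Pfaffian or cubic. One may test for an even theta in polynomial time using algorithms for disjoint paths with parity constraints~\cite{KRW,Hu}, but these do not describe the graphs that have none.

In this paper, we characterize all \KF\ graphs; see Proposition~\ref{reduction} and the Main Theorem~(\ref{main}). We also solve Problem~\ref{prb} (Theorem~\ref{mc}), and deduce that the contraction in the theorem of Fischer and Little is not needed for \mcg s (Corollary~\ref{orient}). We do not obtain a characterization of all cycle-extendable graphs. Nonplanar ones, such as $K_{3,3}$ and $K_6$, may contain even thetas, and our results do not apply to those that do.

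\bigskip
\noindent{\bf Organization of this paper}
\bigskip

In Sections~\ref{sec:labelled} and~\ref{sec:reduction}, we reduce the problem to $3$-connected graphs whose edges carry parities. In Section~\ref{sec:cycles}, we study how an even cycle is attached to the rest of such a graph. In Section~\ref{sec:families}, we describe our families, and in Section~\ref{sec:main} we prove that there are no other examples. Finally, in Section~\ref{sec:mc}, we turn to \mcg s.

\subsection{Labelled graphs}\label{sec:labelled}

A {\em labelled graph} is a graph in which each edge is declared to be {\em odd} or {\em even}. A path or cycle is odd or even according to the number of its odd edges. Even thetas and $K_{2,3}$-freeness are then defined as before. An ordinary graph is regarded as a labelled graph whose edges are all odd.

If $G$ is a subdivision of $\G$, we label each edge of $\G$ with the parity of the corresponding path of $G$. Clearly, $G$ is \KF\ if and only if $\G$ is.

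A labelled graph is {\em balanced} if all its cycles are even. Equivalently, it has a {\em coloring}: an assignment of two colors to its vertices such that the odd edges are precisely those whose ends have different colors. The three paths of a balanced theta have the same parity. Every theta, balanced or not, contains an even cycle.

\begin{lem}\label{basic}
Let $\G$ be a \KF\ labelled graph. Then:
\begin{enumerate}[(i)]
\item each of the three paths of a balanced theta in $\G$ is odd,
\item $\G$ contains no balanced subdivision of $K_4$, and
\item $\G/e$ is \KF\ for each even edge $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (i) is immediate. In a balanced subdivision of $K_4$, two branch vertices have the same color, and they are the ends of an even theta. This proves (ii). A theta in $\G/e$ has at most three edges at the contraction vertex. Its edges, together with $e$ if necessary, therefore form a theta in $\G$ whose paths have the same parities. This proves (iii).
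\end{proof}

\subsection{Reduction to $3$-connected graphs}\label{sec:reduction}

An even theta of an ordinary graph is simple and $2$-connected. So it suffices to consider a simple $2$-connected graph $G$. By a theorem of Tutte~\cite{Tu66}, $G$ has a tree-decomposition in which adjacent parts share two vertices and each torso is a cycle or is $3$-connected. Here, the {\em torso} of a part $X$ is the simple graph obtained from $G[X]$ by making each pair shared with an adjacent part into an edge.

Each component of $G-X$ has precisely two neighbors in $X$. For each edge $uv$ of the torso, $G$ has a $uv$-path with no internal vertex in $X$. A {\em realization} of the torso is a labelled graph obtained by choosing one such path for each edge and recording its parity. The chosen paths form a subdivision of the torso.

\begin{prop}{\sc [Reduction to $3$-connected Labelled Graphs]}\label{reduction}\newline
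A simple $2$-connected graph $G$ is \KF\ if and only if:
\begin{enumerate}[(i)]
\item each realization of each $3$-connected torso is \KF, and
\item for each $2$-vertex-cut $\{u,v\}$, at most two components of $G-u-v$ contain the interior of an even $uv$-path.
\end{enumerate}
\end{prop}
\begin{proof}
Both conditions are clearly necessary. Suppose that (ii) holds and that $G$ has an even theta with ends $u$ and $v$. Two of its paths have their interiors in the same component of $G-u-v$. Hence the theta extends to a subdivision $H$ of $K_4$.

No two branch vertices of $H$ are separated by two other vertices, so all four lie in one part $X$. The vertices of $X$ divide $H$ into paths that correspond to distinct edges of the torso. Thus the torso is not a cycle, and one of its realizations has an even theta.
\end{proof}

\section{Even cycles and their attachments}\label{sec:cycles}

Throughout this section, $\G$ is a simple $3$-connected \KF\ labelled graph. A {\em mixed bicycle} is a pair of disjoint cycles, one odd and one even. The following lemma and its proof are from~\cite{DPDK}, where they are given for ordinary graphs.

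\begin{lem}\label{mixed}
$\G$ has no mixed bicycle.
\end{lem}
\begin{proof}
Suppose it has one, and join the two cycles by three disjoint paths. Two of these end at vertices of the same color on the even cycle. These vertices are joined by two even paths in the even cycle, and by a third even path that uses a suitable arc of the odd cycle.
\end{proof}

\subsection{Signs}

Let $C$ be an even cycle. A {\em jump} of $C$ is a path that joins two vertices of $C$ and has no other vertex, and no edge, in $C$. A jump $P$ is {\em straight} if $C\cup P$ is balanced, and {\em twisted} otherwise. Two jumps {\em cross} if their four ends are distinct and alternate on $C$. By Lemma~\ref{basic}:
\begin{equation}\label{jumps}
\text{straight jumps are odd, and no two disjoint straight jumps cross.}
\end{equation}

Let $K$ be a component of $\G-V(C)$. It is balanced by Lemma~\ref{mixed}. Fix colorings of $C$ and $K$. An edge between them is {\em positive} if it is odd and joins different colors, or is even and joins equal colors. Otherwise it is {\em negative}. Other choices of the colorings can only interchange the two signs. A jump through $K$ is straight if and only if its first and last edges have the same sign.

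Let $A_+$ and $A_-$ be the sets of ends in $C$ of the positive and negative edges, respectively. The members of $A_+\cup A_-$ are the {\em attachments} of $K$. A vertex of $A_+\cap A_-$ is {\em double}. If $p\in V(C)$ is not double, then the subgraph $K+p$ induced by $V(K)\cup\{p\}$ is balanced.

\begin{lem}{\sc [Sign Lemma]}\label{sign}\newline
Each of $A_+$ and $A_-$ has at most two members, and $|A_+\cup A_-|\ge 3$.
\end{lem}
\begin{proof}
Three edges of the same sign with distinct ends in $C$, together with $C$ and a subtree of $K$, would form a balanced subdivision of $K_4$. The second statement holds because $\G$ is $3$-connected.
\end{proof}

\subsection{Tidy cycles}

A cycle $C$ is {\em nonseparating} if $\G-V(C)$ is nonempty and connected. We then also speak of the attachments of $C$. A {\em peripheral} cycle is a nonseparating cycle with no chord.

A nonseparating even cycle is {\em tidy} if all its chords are twisted, and either it has at most one chord or its vertices induce $K_4$. The next lemma adapts an argument of Tutte~\cite{Tu63} and of Thomassen and Toft~\cite{TT}.

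\begin{lem}\label{tidy}
Let $X$ be a nonempty vertex set such that $\G[X]$ is connected and $\G-X$ has an even cycle. Then $\G-X$ contains a tidy cycle of $\G$. If $\G-X$ is balanced, this cycle is peripheral.
\end{lem}
\begin{proof}
Choose an even cycle $C$ in $\G-X$ so that the component $K$ of $\G-V(C)$ containing $X$ is as large as possible. Subject to this, choose $C$ with as few vertices as possible.

Suppose that $\G-V(C)$ has another component. It has at least three attachments, so there is a straight jump $P$ through it. Some attachment $r$ of $K$ is not an end of $P$. The jump $P$ and the arc of $C$ that avoids $r$ form an even cycle, and this cycle contradicts the choice of $K$. So $C$ is nonseparating.

A straight chord would give an even cycle on fewer vertices, and so would two twisted chords that do not cross. Two twisted chords that cross divide $C$ into four arcs, and form an even cycle with either pair of opposite arcs. So all four arcs are single edges. Hence $C$ is tidy. If $\G-X$ is balanced, no chord of $C$ is twisted.
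\end{proof}

A nonseparating even cycle is {\em crossed} if $A_+$ and $A_-$ are disjoint pairs that alternate on it. A {\em square} is a cycle with four edges that are alternately odd and even.

Every vertex of a peripheral cycle is an attachment, so an even peripheral cycle has three or four vertices. If it is crossed, then both pairs of opposite vertices are joined by straight jumps, and it is a square by~(\ref{jumps}).

\section{Families of \KF\ labelled graphs}\label{sec:families}

\subsection{Cyclic strips}

A {\em strip} is a plane graph of the following form. Two paths $T$ and $B$, the {\em rails}, are drawn from left to right, with $T$ nowhere below $B$. They may share vertices and edges, and their common vertices are called {\em pinches}. The other edges, the {\em rungs}, are drawn between the rails, and each joins $V(T)-V(B)$ to $V(B)-V(T)$. The left ends of the rails are distinct from the right ends. Either the two rails have the same ends, or a rung joins their left ends and another joins their right ends. The bounded faces are called {\em cells}.

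Take a balanced labelled strip together with a coloring. Identify the right ends with the left ends, in either order, so that identified vertices have {\em different} colors, and merge the two end rungs if they are present. If the resulting labelled graph is simple, we call it a {\em cyclic strip}. Each of its rungs lies on two cells. Prisms over odd cycles, and M\"obius ladders with an even number of rungs, are examples.

\begin{prop}\label{strip}
Each even cycle of a cyclic strip either bounds a union of consecutive cells or consists of all the rail edges. A cyclic strip is \KF\ if and only if each rung whose two cells form a theta is odd.
\end{prop}
\begin{proof}
Let $\G$ be a cyclic strip. Gluing infinitely many copies of the strip end to end gives an infinite strip $\widetilde\G$ that covers $\G$. By the condition on colors, a cycle $C$ of $\G$ is even if and only if it winds around $\G$ an even number of times. If it winds zero times, it lifts to a cycle of $\widetilde\G$, which bounds a union of consecutive cells.

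Otherwise an even cycle $C$ lifts to at least two disjoint two-way infinite paths, each running from one end of $\widetilde\G$ to the other. So there are no pinches. Each rail edge, together with a suitable vertex of the other rail, separates the two ends of $\widetilde\G$. Hence these paths use every rail edge, and they are the two rails. In this case $C$ is a spanning cycle, and each rung forms with an arc of $C$ a cycle that winds once. So $C$ lies in no balanced theta.

Consequently, each balanced theta of $\G$ lifts to $\widetilde\G$. Since $\widetilde\G$ is outerplanar, one path of the lifted theta is a rung $r$, and the theta contains all vertices of the two cells at $r$. These two cells therefore form a theta in $\G$. If $r$ is odd, the original theta is not even. The converse follows from Lemma~\ref{basic}(i).
\end{proof}

\subsection{Wheels with an odd rim}

A {\em wheel} consists of a cycle, the {\em rim}, and a vertex, the {\em hub}, joined by {\em spokes} to all vertices of the rim. By its {\em triangles} we mean those formed by two spokes and a rim edge.

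\begin{prop}\label{wheel}
A labelled wheel with an odd rim is \KF\ if and only if each even spoke lies on the only odd triangle, or on two of precisely three odd triangles.
\end{prop}
\begin{proof}
A theta with both ends on the rim contains the rim, so it is not balanced. Hence one path of any balanced theta is a spoke.

Let $h$ be the hub and $r_0r_1\dots r_{n-1}$ the rim. For $1\le i<n$, let $t_i\in\{0,1\}$ be the parity of the cycle $hr_0r_1\dots r_ih$. As the rim is odd, the cycle $hr_ir_{i+1}\dots r_{n-1}r_0h$ is even if and only if $t_i=1$. So $hr_0$ is a path of a balanced theta if and only if $t_i=0$ and $t_j=1$ for some $i<j$.

This fails precisely when the sequence $(t_i)$ is constant or has the form $1\dots10\dots0$. In the first case, there is one odd triangle and it contains $hr_0$. In the second, there are three and two of them contain $hr_0$.
\end{proof}

\subsection{Crossed fans and crossed cubes}

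Each of the following graphs consists of a square $Z:=w_1w_2w_3w_4$, a connected balanced graph $K$, and four edges between them, one at each $w_i$. The parities of these four edges are such that their signs alternate around $Z$.

In a {\em crossed fan}, $K$ consists of a path $U$ with ends $u$ and $v$, and a hub $h$ joined by spokes to all vertices of $U$. The four edges are $hw_1$, $hw_2$, $uw_3$ and $vw_4$. If $U$ is a single vertex, the spoke may have either parity. Otherwise, the spokes are odd and the edges of $U$ are even.

In a {\em crossed cube}, $K$ is a square $z_1z_2z_3z_4$, and the four edges are the edges $w_iz_i$.

\begin{prop}\label{crossed}
Crossed fans and crossed cubes are \KF.
\end{prop}
\begin{proof}
An even cycle uses an even number of the four edges, and an even number of the negative ones. So it uses both or neither of the edges of each sign. Let $H$ be a balanced theta.

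Suppose that $H$ uses edges of both signs. Then a cycle $D$ of $H$ uses all four. This cycle consists of two opposite edges of $Z$, say $w_1w_2$ and $w_3w_4$, and two jumps. Their interiors are induced paths that cover $K$: they are $h$ and $U$, or two opposite edges of the second square. Both jumps are twisted, so they join $w_2$ to $w_3$ and $w_4$ to $w_1$.

The remaining path of $H$ is one of the other two edges of $Z$, or an edge of $K$ between the two jumps. In the first case it forms an odd cycle with a jump. In the second it yields a twisted jump from $w_1$ to $w_2$, and again an odd cycle. Both are impossible.

So $H$ uses edges of at most one sign. Once the other two edges are deleted, the ends of any theta are opposite vertices of a square, or the theta has a spoke as one of its paths and $U$ is nontrivial. In either case $H$ is not even.
\end{proof}

\section{Characterization of \KF\ graphs}\label{sec:main}

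In the next three lemmas, $\G$ is again a simple $3$-connected \KF\ labelled graph. We distinguish three cases according to its even peripheral cycles.

\subsection{No even peripheral cycle}

\begin{lem}\label{none}
If $\G$ has no even peripheral cycle, then it is a wheel with an odd rim.
\end{lem}
\begin{proof}
If $\G-v$ has no even cycle for some vertex $v$, then this $2$-connected graph is an odd cycle and we are done. Suppose otherwise. By Lemma~\ref{tidy}, each vertex is avoided by a tidy cycle.

Let $C$ be any tidy cycle, and let $K:=\G-V(C)$. By hypothesis, $C$ has a chord. By the last statement of Lemma~\ref{tidy}, $K$ has no cycle, and neither has $K+p$ when $p\in V(C)$ is not double. So $K$ is a tree, and each vertex of $C$ that is not double has at most one neighbor in $K$.

\medskip
We first show that some tidy cycle has four attachments. Suppose that $C$ has only three.

Assume that one of them, $h$, is double, and let $x$ and $y$ be the others. Then $K$ has at least two vertices, and each leaf of $K$ is adjacent to $x$ or $y$. So $K$ is a path from the neighbor of $x$ to the neighbor of $y$, and all its vertices are adjacent to $h$. Let $kk'$ be an edge of $K$. The triangle $hkk'$ is peripheral, hence odd.

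Let $Q$ be a tidy cycle that avoids $h$. It meets this triangle by Lemma~\ref{mixed}, so it contains $K$, $x$ and $y$. Then $Q$ has four attachments: $k$, $k'$, and the first vertex of $Q$ in each direction along $C$ from $h$.

Now assume that no vertex of $C$ is double. Then $K$ is a single vertex $z$, and two of its edges, $zp$ and $zq$, have the same sign. Together with the $pq$-arc of $C$ that avoids the third attachment, they form a nonseparating even cycle $Q$. This cycle has a chord, which is a chord of $C$. The vertices of the arc between the ends of that chord have degree at least three, so $C$ has a second chord. Hence $V(C)$ induces $K_4$, and $Q$ is a $4$-cycle whose only chord is the twisted chord $pq$. The remaining vertex of $\G$ is adjacent to all of $Q$. So $Q$ is tidy and has four attachments.

\medskip
We may thus assume that $C$ has attachments $w_1,w_2,w_3,w_4$, in this cyclic order. None is double, so precisely four edges join $K$ to $C$, and $K$ has one or two vertices. The attachments divide $C$ into four {\em sides}, each of which includes its ends. Since $C$ is tidy and $\delta(\G)\ge3$, no chord has both ends on one side.

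If two consecutive attachments have the same sign, then the side between them and the jump through $K$ form an even peripheral cycle. So $C$ is crossed. By~(\ref{jumps}), both $w_1w_3$-arcs of $C$ are odd. Let $cd$ be a chord of $C$. We describe paths by listing some of their vertices. Consecutive listed vertices of $C$ are joined along a side, except that $c$ and $d$ are joined by the chord.

\medskip
\noindent{\bf Case 1: $K$ is an edge $kk'$.}

By~(\ref{jumps}), we may assume that $k$ is adjacent to $w_1$ and $w_2$, and $k'$ to $w_3$ and $w_4$. The vertex $k$ and the side $w_1w_2$ form an odd cycle. If the chord missed that side, then the chord, the path $w_3k'w_4$ and the rest of $C$ would contain a theta. This would give an even cycle disjoint from the odd one, contrary to Lemma~\ref{mixed}. The same holds for the side $w_3w_4$.

So we may assume that $c$ is on the side $w_1w_2$ and $d$ is on the side $w_3w_4$. They are not on a common side, so by symmetry we may assume that $c\ne w_2$ and $d\ne w_4$. The paths
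\[ w_1kw_2w_3,\qquad w_1w_4k'w_3,\qquad w_1cdw_3 \]
are internally disjoint, and each uses precisely one twisted jump. They form an even theta; contradiction.

\medskip
\noindent{\bf Case 2: $K$ is a single vertex $z$.}

Let $zw_1$ and $zw_3$ be positive. Give a path from $z$ the sign of its first edge if it uses no chord, and the opposite sign if it uses one chord. Two such paths with the same ends have the same parity if and only if they have the same sign.

Suppose that $c$ and $d$ are internal vertices of adjacent sides, say those at $w_2$. Then $cw_2dc$ and $zw_1w_4w_3z$ form a mixed bicycle.

Suppose next that $c$ is an internal vertex of the side $w_1w_2$ and that $d$ is on the side $w_3w_4$. The positive paths $zw_3d$, $zw_1w_4d$, $zw_2cd$ form a theta. So do the negative paths $zw_4d$, $zw_2w_3d$, $zw_1cd$. One of these two thetas is even.

Up to symmetry, the only remaining possibility is that the chord is $w_1w_3$. The negative paths $zw_2w_1$, $zw_4w_1$, $zw_3w_1$ form a theta, so they are odd. Hence the edge $zw_1$ is even, and likewise so is $zw_3$. Thus $w_1zw_3$ is an even straight jump, contrary to~(\ref{jumps}). This completes the proof of Lemma~\ref{none}.
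\end{proof}

\subsection{Only crossed even peripheral cycles}

\begin{lem}\label{allcrossed}
Suppose that $\G$ has an even peripheral cycle and that all such cycles are crossed. Then $\G$ is a crossed fan with one spoke, or a crossed cube, or is obtained from one of these by contracting an even edge that is the spoke or joins the two squares.
\end{lem}
\begin{proof}
Let $Z:=w_1w_2w_3w_4$ be an even peripheral cycle and let $K:=\G-V(Z)$. Recall that $Z$ is a square.

Suppose first that $K$ is a tree and that each $w_i$ has just one neighbor in $K$. Then $K$ has at most two vertices. If it has two, each is adjacent to two consecutive vertices of $Z$ by~(\ref{jumps}), and $\G$ is a crossed fan with one spoke. If it has one, $\G$ arises from such a crossed fan by contracting an even spoke.

Otherwise, some $K+w_i$ has a cycle. By Lemma~\ref{tidy}, there is a second crossed peripheral cycle $Z':=z_1z_2z_3z_4$ that has at most one vertex in common with $Z$.

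We claim that $Z\cup Z'$ is spanning. Suppose that $W$ is a component of $\G-V(Z\cup Z')$. No vertex of $Z'$ is double, so $\G-(V(Z')-V(Z))$ is balanced. This graph contains $Z$ and $W$. Hence the neighbors of $W$ in $Z$ lie in one pair of opposite vertices, and the same holds for $Z'$.

As $W$ has at least three neighbors, we may assume that it is adjacent to both vertices of a pair in $Z$. The other pair has neighbors in $K-V(W)$. This graph is connected, because each component of $\G-V(Z\cup Z')$ has a neighbor in $Z'-V(Z)$. So $Z$ has two disjoint straight jumps that cross, contrary to~(\ref{jumps}). This proves the claim.

Suppose that $Z$ and $Z'$ are disjoint. The positive edges join a pair of opposite vertices of $Z$ to such a pair of $Z'$, and the negative edges join the other two pairs. By~(\ref{jumps}), no vertex is adjacent to both members of a pair in the other square. So $\G$ is a crossed cube.

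Finally, suppose that $w_1=z_1$, and take signs with respect to a coloring of $Z\cup Z'$. Then $w_3z_3$ is an edge and is positive. All other edges outside $Z\cup Z'$ are negative and join $\{w_2,w_4\}$ to $\{z_2,z_4\}$. If $z_2$ were adjacent to both $w_2$ and $w_4$, the jumps $w_2z_2w_4$ and $w_1z_4z_3w_3$ would contradict~(\ref{jumps}). By symmetry, the negative edges form a matching. So $\G$ arises from a crossed cube by contracting an even edge $w_1z_1$.
\end{proof}

\subsection{An even peripheral cycle that is not crossed}

\begin{lem}\label{uncrossed}
If $\G$ has an even peripheral cycle $Z$ that is not crossed, then $\G$ is a cyclic strip, a wheel with an odd rim, or a crossed fan.
\end{lem}
\begin{proof}
Let $K:=\G-V(Z)$. Each of $A_+$ and $A_-$ induces an edge or a single vertex. We cut $\G$ open along $Z$ as follows. Take $K$ and disjoint copies of $\G[A_+]$ and $\G[A_-]$. Attach the first copy to $K$ by the positive edges, and the second by the negative edges. The resulting graph $\G'$ is balanced, as one sees by reversing the colors on $A_-$. If $Z$ has no double vertex, $\G'$ is a subgraph of $\G$.

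\medskip
\noindent{\bf Case 1: $\G'$ contains no subdivision of $K_4$.}

Call a vertex a pinch if it lies on every $(A_+,A_-)$-path of $\G'$. The pinches occur in the same order on all such paths. Since $K$ is connected, $A_+$ or $A_-$ contains a pinch only if it is a singleton. By Menger's Theorem, applied with the pinches duplicated, there are two $(A_+,A_-)$-paths $T$ and $B$ that meet only in the pinches. They cover $A_+\cup A_-$, and we may choose each to be an induced path.

The pinches divide $T\cup B\cup\G'[A_+]\cup\G'[A_-]$ into sections, each of which is a cycle or a single edge. A component of $\G'-V(T\cup B)$ would have at least three neighbors. They would lie in one section, since no path bypasses a pinch, and this would give a subdivision of $K_4$. So $T\cup B$ is spanning.

For the same reasons, each remaining edge is a chord of a section, and no two of these chords cross. Hence $\G'$ is a strip. Append $Z$ to it as a last cell, which ends in a new copy of $\G[A_+]$. This copy receives the reversed colors, and identifying it with the first copy gives $\G$. So $\G$ is a cyclic strip.

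\medskip
\noindent{\bf Case 2: $\G'$ contains a subdivision of $K_4$.}

By Lemma~\ref{basic}(ii), $Z$ has a double vertex $h$. So $Z$ is a triangle $hxy$ with $A_+=\{h,x\}$ and $A_-=\{h,y\}$. The graph $\G'$ arises from $\G-xy$ by splitting $h$ into a vertex $h_+$ adjacent to $x$ and a vertex $h_-$ adjacent to $y$. Each $h_+h_-$-path of $\G'$ is an odd cycle of $\G$. Each cycle of $\G-h$ through $xy$ is odd as well.

If $\G-h$ has no even cycle, then $\G$ is a wheel with an odd rim. Otherwise, let $C$ be a tidy cycle that avoids $h$. It is a cycle of $\G'$. Since $\G-V(C)$ is connected and balanced, $\G'-V(C)$ has precisely two components, $L_+$ containing $h_+$ and $L_-$ containing $h_-$.

As $\G'$ is balanced, all edges from $L_+$ to $C$ have the same sign with respect to $C$, and so do all edges from $L_-$ to $C$. By the Sign Lemma~(\ref{sign}), these two signs differ, and each of $L_+$ and $L_-$ has at most two neighbors in $C$.

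Suppose that the subdivision of $K_4$ had a branch vertex in $L_+$. Then all four would lie in $L_+$ or among its neighbors, and the part outside could be rerouted along $C$. This would give a balanced subdivision of $K_4$ in $\G$. The same holds for $L_-$. So all branch vertices lie on $C$, and a jump through $L_+$ crosses a jump through $L_-$. Thus $C$ is crossed.

The only possible chord of $C$ is $xy$, and $x$ and $y$ are adjacent to $h$. So all vertices of $C$ are attachments, and $C$ is a square. Moreover, $x$ and $y$ are not both on $C$, for they would have opposite signs and $xy$ would be an edge of $C$.

By~(\ref{jumps}), every jump through $L_+$ or $L_-$ uses $h$. So each component of $L_+-h_+$ has at most one neighbor in $C$. By $3$-connectedness, such a component must contain $x$. Hence one of the two neighbors of $L_+$ in $C$, say $w_1$, has no neighbor outside $C$ other than $h$. The same holds for one of the two neighbors of $L_-$, say $w_2$. Write $C=w_1w_2w_3w_4$. The triangle $hw_1w_2$ is odd.

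Let $U:=\G-V(C)-h$, which is nonempty. Each component of $U$ is adjacent to $h$, $w_3$ and $w_4$, so it contains both $x$ and $y$. Thus $U$ is connected. The graphs $U+w_3$ and $U+w_4$ are balanced and are disjoint from the odd triangle. By Lemma~\ref{mixed}, they are trees.

Since $\delta(\G)\ge3$, it follows that $U$ is a path from the neighbor of $w_3$ to the neighbor of $w_4$, and that all its vertices are adjacent to $h$. Each spoke is a path of a balanced theta; for the first and last spokes, this theta passes through half of $C$. So all spokes are odd, and $\G$ is a crossed fan.
\end{proof}

\subsection{Main Theorem}

We are now ready to state our characterization. Together with Proposition~\ref{reduction}, it describes all \KF\ graphs.

\begin{thm}{\sc [$K_{2,3}$-free $3$-connected Labelled Graphs]}\label{main}\newline
A simple $3$-connected labelled graph is \KF\ if and only if it is one of the following:
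\begin{enumerate}[(i)]
\item a cyclic strip in which each rung whose two cells form a theta is odd;
\item a wheel with an odd rim in which each even spoke lies on the only odd triangle, or on two of precisely three odd triangles;
\item a crossed fan;
\item a crossed cube, a crossed cube with one even edge between its squares contracted, or a crossed fan whose only spoke is even and is contracted.
\end{enumerate}
\end{thm}
\begin{proof}
These graphs are \KF\ by Propositions~\ref{strip}, \ref{wheel} and~\ref{crossed} and Lemma~\ref{basic}(iii). The forward implication follows from Lemmas~\ref{none}, \ref{allcrossed} and~\ref{uncrossed}. The conditions on rungs and spokes are supplied by Propositions~\ref{strip} and~\ref{wheel}.
\end{proof}

From now on, all graphs are ordinary graphs. An {\em odd wheel} has a rim of odd length, an {\em odd prism} has an odd number of rungs, and an {\em even M\"obius ladder} has an even number of rungs. The $3$-connected case of the following corollary overlaps with the result announced in~\cite{DPDK}.

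\begin{cor}{\sc [Minimum Degree Three or More]}\label{degree}\newline
A simple $2$-connected graph $G$ with $\delta(G)\ge3$ is \KF\ if and only if it is an odd wheel, an odd prism or an even M\"obius ladder.
\end{cor}
\begin{proof}
These graphs are \KF\ by Theorem~\ref{main}. Conversely, let $G$ be \KF, and suppose first that it is $3$-connected. It has no square, so it is an odd wheel or a cyclic strip. In the latter case, each vertex that is not a pinch is incident with a rung, and no cell is a triangle. So there are no pinches, and each cell is a $4$-cycle with two disjoint rungs. Thus $G$ is an odd prism or an even M\"obius ladder.

Now suppose that $G$ is not $3$-connected. Let $H$ be the torso of a leaf of the tree-decomposition, and let $\{u,v\}$ be its shared pair. Then $H$ is $3$-connected. The graph $H-uv$ is a $2$-connected subgraph of $G$ with no two adjacent vertices of degree two.

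We claim that $H-uv$ is not bipartite. Otherwise it has no subdivision of $K_4$, by Lemma~\ref{basic}(ii). Every simple graph of minimum degree three or more has one~\cite{Di}, so suppressing the vertices of degree two creates parallel edges. The two corresponding paths extend to a theta, so both are odd. One of them then has length at least three; contradiction.

The same applies to a second leaf, so $G$ has an odd cycle disjoint from $V(H)-\{u,v\}$. By linking $u$ and $v$ to this cycle, we see that $H$ has a realization in which $uv$ is odd and one in which $uv$ is even, all other edges being odd. By the first, $H$ is one of the graphs in the statement. It remains to show that making one edge $e$ of such a graph even creates an even theta.

In a wheel, if $e$ is on the rim, then the rim and the two spokes at the ends of $e$ form an even theta. If $e$ is a spoke, its two triangles do.

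In an odd prism, or an even M\"obius ladder other than $K_4$, take a cell that does not contain $e$. If $e$ is a rail edge, take the cell that follows it. Two opposite corners of the cell are joined by two paths of length two. For a suitable pair of corners, there is a third path that goes round the ladder through $e$, changing rails at another rung if necessary. This path has odd length, so it becomes even when $e$ does.
\end{proof}

\section{\KF\ \mcg s}\label{sec:mc}

We recall some notions from~\cite{DPDK}. A {\em parallel reduction} deletes one of two parallel edges. A {\em series reduction} replaces a path of length three, whose internal vertices have degree two, by an edge. A graph is {\em irreducible} if it is simple and has no two adjacent vertices of degree two. Every \mcg\ reduces to an irreducible one, and neither reduction affects $K_{2,3}$-freeness.

\subsection{Rings, generalized wheels and hexagons}

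In the following definitions, an even path may be a single vertex. Its {\em major} vertices are those at even distance from its ends.

A {\em segment} consists of two disjoint even paths, the top and the bottom, with major vertices $t_0,\dots,t_p$ and $b_0,\dots,b_q$, and a sequence of rungs $t_ib_j$. The sequence runs from $t_0b_0$ to $t_pb_q$, and each step increases one or both indices by one.

A {\em ring} is obtained by arranging $k\ge2$ segments in a cyclic order, and joining the last rung of each to the first rung of the next by two edges, top to top and bottom to bottom. If $k$ is even, one of these $k$ connections is {\em reversed}: it joins top to bottom and bottom to top. Rings are cyclic strips. When each segment is a single rung, we get the odd prisms and the even M\"obius ladders.

A {\em generalized wheel} is obtained from even paths $S_1,\dots,S_k$, where $k\ge3$ is odd. They are linked by $k$ edges into a cycle, the rim, and a hub is joined to all their major vertices. If $k=3$ and two of the paths are single vertices, the graph is also a ring with two segments.

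A {\em hexagon half biwheel} consists of a hexagon $a_0a_1\dots a_5$, an even path $U$ with ends $u$ and $v$, a hub $h$ joined to all major vertices of $U$, and the edges $ua_0$, $va_1$, $ha_3$ and $ha_4$. It is a subdivision of a crossed fan.

The {\em double hexagon} consists of two hexagons $a_0a_1\dots a_5$ and $c_0c_1\dots c_5$ and the edges $a_0c_1$, $a_1c_3$, $a_3c_4$ and $a_4c_0$. It is a subdivision of a crossed cube.

Generalized wheels and hexagon half biwheels are the families $\mathcal G_1$ and $\mathcal G_3$ of~\cite{DPDK}. The families $\mathcal G_0$ and $\mathcal G_2$ of that paper consist of rings.

\subsection{Splitting a vertex}\label{sec:split}

As in~\cite{DPDK}, we use induction by bicontraction. Let $G$ be an irreducible \KF\ \mcg, and let $x_0$ be a vertex of degree two. Its neighbors $x_1$ and $x_2$ are nonadjacent, since an edge between them would be in no perfect matching.

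Let $J'$ be obtained by shrinking $\{x_0,x_1,x_2\}$ to a vertex $x$, and let $J$ be its underlying simple graph. Then $J$ is matching covered, and it is \KF\ by Lemma~\ref{basic}(iii). Each edge of $J'$ at $x$ {\em goes to} $x_1$ or to $x_2$ in $G$, and at least two edges go to each. An edge of $J$ is {\em doubled} if it has two copies in $J'$. In that case one copy goes to each of $x_1$ and $x_2$.

A cycle of $J'$ through $x$ is {\em split} if its two edges at $x$ go to different vertices. The next lemma is a variant of the Osculating Bicycle Lemma of~\cite{DPDK} and of its corollary.

\begin{lem}\label{split}
Any two split even cycles of $J'$ share a vertex other than $x$. Consequently, at most one edge of $J$ is doubled, $d_J(x)\ge3$, and $J$ is irreducible.
\end{lem}
\begin{proof}
Two such cycles that meet only in $x$ would form an even theta with $x_1x_0x_2$. A doubled edge gives a split $2$-cycle. So at most one edge $xw$ is doubled, and $d_J(x)\ge3$.

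If $xw$ is doubled, choose two other edges at $x$ that go to different vertices. They lie in an even cycle of $J$, found in the symmetric difference of two perfect matchings. This cycle contains $w$ but not $xw$, so $d_J(w)\ge3$. Hence the vertices of degree two in $J$ have degree two in $G$ as well.
\end{proof}

Suppose that the edges of $J$ at $x$ are $e_i:=xw_i$ for $0\le i\le j+1$. Suppose also that $C_0,\dots,C_j$ are even cycles of $J$ such that $C_i$ contains $e_i$ and $e_{i+1}$. We call this sequence a {\em fan at $x$} if:
\begin{enumerate}[(a)]
\item for $1\le i\le j$, the vertex $w_i$ lies on none of the cycles except $C_{i-1}$ and $C_i$;
\item $w_0$ and $w_{j+1}$ lie on none of $C_1,\dots,C_{j-1}$;
\item $C_i$ and $C_l$ meet only in $x$ whenever $l\ge i+2$, unless $(i,l)=(0,j)$.
\end{enumerate}

\begin{lem}{\sc [Fan Lemma]}\label{fan}\newline
Given a fan at $x$, one of the following holds, up to reversing the fan and interchanging $x_1$ and $x_2$.
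\begin{enumerate}[(F1)]
\item For some $1\le i\le j$, the edges $e_0,\dots,e_i$ go to $x_1$ and the others go to $x_2$. No edge is doubled, except possibly $e_i$, whose second copy goes to $x_2$.
\item No edge is doubled, $j\ge2$, the edges $e_0$ and $e_{j+1}$ go to $x_1$, and the others go to $x_2$.
\item No edge is doubled, $j=2$, the edges $e_0$ and $e_2$ go to $x_1$, and the others go to $x_2$.
\item The edge $e_0$ is doubled, $w_0$ lies on $C_j$, the edge $e_{j+1}$ goes to $x_1$, and $e_1,\dots,e_j$ go to $x_2$.
\end{enumerate}
In (F2) and (F3), the cycles $C_0$ and $C_j$ share a vertex other than $x$.
\end{lem}
\begin{proof}
Suppose that $e_i$ is doubled. By Lemma~\ref{split}, no $C_l$ that avoids $w_i$ is split. If $1\le i\le j$, then the edges before $e_i$ go to one vertex, and so do the edges after it. These two vertices differ, since each receives at least two edges. This gives (F1). If $i=0$, then $e_1,\dots,e_j$ go to one vertex, so $e_{j+1}$ goes to the other. Then $C_j$ is split, and we have (F4).

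Now suppose that no edge is doubled. If just one $C_l$ is split, we have (F1). The split cycles cannot be just two consecutive ones, since $x_1$ or $x_2$ would then receive only one edge. So two nonconsecutive cycles are split, and by Lemma~\ref{split} the only possible pair is $C_0$ and $C_j$. If no other cycle is split, we have (F2). Any other split cycle is consecutive to both, and this gives (F3).
\end{proof}

\subsection{Irreducible \KF\ \mcg s}

\begin{thm}{\sc [$K_{2,3}$-free Matching Covered Graphs]}\label{mc}\newline
An irreducible \mcg\ $G$ is \KF\ if and only if it is $K_2$, a ring, a generalized wheel, a hexagon half biwheel or the double hexagon.
\end{thm}
\begin{proof}
These graphs are \KF\ by Propositions~\ref{strip}, \ref{wheel} and~\ref{crossed}. For the forward implication, we use induction on the order of $G$. We may assume that $G\ne K_2$, so $G$ is $2$-connected. If $\delta(G)\ge3$, we apply Corollary~\ref{degree}.

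Otherwise, we adopt the notation of Section~\ref{sec:split}. By Lemma~\ref{split} and the induction hypothesis, $J$ is one of the listed graphs and $d_J(x)\ge3$.

\medskip
\noindent{\bf Case 1: $J$ is a ring.}

The cells at $x$ form a fan in which $e_1,\dots,e_j$ are the rungs. In outcome (F1), the path containing $x$ is lengthened by two, and $G$ is a ring.

In the other outcomes, the rung before $e_1$ meets the rung after $e_j$. So there are two segments, $x$ is an entire path of one of them, and a single vertex $h$ is an entire path of the other. Let $Y$ be the other path of the first segment; its major vertices are $w_1,\dots,w_j$. Let $U$, with ends $u$ and $v$, be the other path of the second segment. We may label them so that the four connecting edges are $e_0=xh$, $e_{j+1}=xu$, $w_1v$ and $w_jh$. In (F4), the doubled edge is $xh$, unless $u=v$, in which case $u$ and $h$ play symmetric roles.

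In (F2), and in (F4) with $j\ge2$, the vertices $w_1$ and $w_j$ are joined by the even paths $Y$, $w_1x_2w_j$ and $w_1vUux_1hw_j$; contradiction. In (F4) with $j=1$, the graph $G$ is a generalized wheel with hub $h$ and paths $x_1x_0x_2$, $Y$ and $U$. In (F3), the paths $x_1x_0x_2$ and $Y$ span a hexagon, and $G$ is a hexagon half biwheel with hub $h$.

\medskip
\noindent{\bf Case 2: $J$ is a generalized wheel that is not a ring.}

Suppose that $x$ is on the rim. In each direction, follow the rim from $x$ to the nearest other end of a spoke at even distance, and return through the hub. The two resulting cycles form a fan with $j=1$. Outcome (F4) would require $k=3$, with $x$ and $w_0$ each being an entire path $S_i$, and then $J$ would be a ring. So (F1) holds, and $G$ is a generalized wheel.

Now let $x$ be the hub. Give each spoke of $J'$ the color $i$ if it goes to $x_i$. An {\em arc between two spokes} is a subpath of the rim joining their ends. The following statements hold.
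\begin{enumerate}[(1)]
\item There are no two disjoint even arcs, each between spokes of different colors.
\item If $A$ is a nontrivial even arc between spokes of one color, then the complementary arc contains no odd arc between spokes of the other color.
\end{enumerate}
Statement (1) is Lemma~\ref{split}. For (2), replace the odd arc by its two spokes. This turns the complementary arc into an even path, which forms an even theta with $A$ and the first two spokes.

By (1), at most one of the paths $S_i$ has spokes of both colors. Suppose that none does. As $k$ is odd, we may assume that $S_1$ and $S_2$ both have color $2$. By (2), any two spokes of color $1$ are at odd distance along $S_3\dots S_k$. So there are precisely two such spokes, and $k\ge5$.

The odd arc between them contains an even number of whole paths $S_i$ of color $2$. By (2), applied to the other arc, this number is zero. So at least three consecutive paths have color $2$. An even arc from the first of these to the third contradicts (2).

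We may therefore assume that $S_k$ has spokes of both colors. By (1), $S_i$ and $S_{i+2}$ have the same color for $1\le i\le k-3$. If $S_1$ and $S_2$ have the same color, then the other color has two spokes with distinct ends in $S_k$, contrary to (2). So we may assume that $S_1$ has color $1$ and $S_{k-1}$ has color $2$.

There is then an odd arc between spokes of color $2$ in $S_{k-1}$ and $S_k$. By (2), only one spoke of color $1$ ends in $S_1,\dots,S_{k-2}$. So $k=3$ and $S_1$ is a single vertex. By symmetry, so is $S_2$. Thus $J$ is a ring; contradiction.

\medskip
\noindent{\bf Case 3: $J$ is a hexagon half biwheel or the double hexagon.}

Suppose that $x$ lies on a hexagon named in the definition of $J$. Then $x$ is cubic, so some edge $xw$ is doubled, and the other two edges at $x$ go to different vertices. A straight jump joins $x$ to the opposite vertex of the hexagon. The jump and the hexagon form a bipartite theta, and one of its cycles passes through $x$ and avoids $w$. This contradicts Lemma~\ref{split}.

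So $J$ is a hexagon half biwheel, and $x$ is $h$ or lies on $U$. Let $D:=hua_0a_1a_2a_3h$ and $D':=hva_1a_0a_5a_4h$. Call $D$, $D'$ and the $4$-cycles of $U+h$ the cells of $J$.

If $U$ is nontrivial and $x$ lies on $U$, the two cells at $x$ form a fan with $j=1$. Outcome (F4) cannot occur, so $G$ is a hexagon half biwheel. If $U$ is a single vertex, that vertex and $h$ play symmetric roles. So we may assume that $x=h$.

The cells now form a fan at $x$ with $e_0=ha_3$, $e_1=hu$, $e_j=hv$ and $e_{j+1}=ha_4$. Since $a_3$ is not on $D'$ and $a_4$ is not on $D$, outcome (F4) does not occur.

In (F1) with $j=1$, the graph $G$ is a hexagon half biwheel with hub $u$. In (F1) with $j\ge2$, the paths $a_3x_1ua_0$ and $a_4x_2va_1$ and the hexagon form a bipartite subdivision of $K_4$; contradiction. In (F2), the vertices $u$ and $v$ are joined by the even paths $U$, $ux_2v$ and $ua_0a_5a_4x_1a_3a_2a_1v$; contradiction. In (F3), $G$ is the double hexagon.

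This completes the proof of Theorem~\ref{mc}.
\end{proof}

We conclude with the consequence for orientations. Its bipartite case is contained in~\cite{FL}. We use Kasteleyn's theorem~\cite{Ka}: every plane graph has an orientation in which each even cycle that encloses an even number of vertices is oddly oriented.

\begin{cor}{\sc [$K_{2,3}$-freeness and Odd Orientations]}\label{orient}\newline
A \mcg\ has an odd orientation if and only if it is \KF.
\end{cor}
\begin{proof}
In an oriented even theta with ends $u$ and $v$, two of the paths have the same parity of edges directed towards $v$. They form a cycle that is not oddly oriented. This proves the forward implication.

An odd orientation stays odd if we add a parallel edge with the same direction, or replace an edge by a directed path of length three. So it suffices to orient the graphs of Theorem~\ref{mc}.

Generalized wheels and hexagon half biwheels are planar and cycle-extendable~\cite{DPDK}. So each of their even cycles encloses an even number of vertices, and Kasteleyn's theorem applies.

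It also applies to the double hexagon, drawn with $c_0\dots c_5$ as the outer cycle. The two hexagons enclose zero and six vertices. An even cycle that uses two connecting edges uses half of the inner hexagon, and encloses zero or two vertices. One that uses all four encloses both or neither of $a_2$ and $a_5$, and no other vertex.

In a ring, direct the top edges forwards, the bottom edges backwards, and the rungs from top to bottom. Direct both edges of the reversed connection, if there is one, forwards. Each cell is then oddly oriented. If two oddly oriented cycles meet in precisely one edge and its ends, their symmetric difference is oddly oriented. Hence so is the boundary of any union of consecutive cells.

By Proposition~\ref{strip}, the only other even cycle consists of all the rail edges, and it exists only when the number $k$ of segments is even. The number of its forward edges is congruent to $(k-1)+2$ modulo two, so it too is oddly oriented.
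\end{proof}

The hypothesis that the graph is matching covered cannot be dropped. The graph obtained from $K_4$ by subdividing the three edges at one vertex once each is \KF, by Proposition~\ref{wheel}. It has no odd orientation, by the theorem of Fischer and Little.

\end{document}
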